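# String Attractors: A Direct Proof of the Reduction to Set-Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-attractor of a string is a set of positions that meets some occurrence of each substring of length at most $k$. Kempa, Policriti, Prezza, and Rotenberg [ESA 2018] reduced the search for a smallest $k$-attractor to a set-cover instance with one element per edge of the $k$-truncated suffix tree and one set per distinct context of length $2k-1$. We prove their theorem, for all $k$ and all alphabets, from one definition and with no intermediate lemmas. Sets are attached to contexts instead of positions, and a shortest substring missed by a candidate solution is shown to be an uncovered edge. The same argument also gives the smaller universe of minimal substrings found by Bannai et al.

## 1 Introduction

Dictionary compressors save space by replacing repeated substrings with references to other copies. Kempa and Prezza [1] showed that the output of such a compressor determines a small set of positions, called a *string attractor*, that touches a copy of every substring. If only substrings of length at most $k$ have to be touched, the set is a *$k$-attractor*. Finding a smallest one is NP-hard for $k\ge 3$ [1], and also for $k=2$ [3].

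The problem is a special case of set-cover, in which each position covers the substrings that pass through it. This instance has one set per position and may have quadratically many elements. The main theorem of Kempa, Policriti, Prezza, and Rotenberg [2] shrinks both sides, and its proof has two parts. The first shrinks the universe by transferring occurrences from the shortest string on a suffix tree edge to the longer ones. The second shrinks the set collection through an equivalence relation on positions and an exchange argument on minimal attractors.

The transfer argument has several variants, all stated without a length bound. It appears for compact automata in [1], for minimal substrings in Bannai et al. [4], for suffixient sets in Depuydt et al. [5], and for the suffix automaton in Béal, Crochemore, and Romana [6, Lemma 1]. The last is the shortest version we know. These arguments concern only the universe, and we know of no later proof of the whole theorem.

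Here we prove the whole theorem with neither the transfer nor the exchange argument. Section 1.1 fixes notation, Section 1.2 states the theorem and compares the proofs, and Section 2 contains the proof, which uses no cited result.

### 1.1 Notation and definitions

Let $S\in\Sigma^n$ and $n,k\ge 1$. Strings are indexed from $1$. For running times we assume $k\le n$, since larger values of $k$ give the same problem as $k=n$.

**Definition 1** ([1]). A position $j$ *captures* a string $y$ if $y=S[i..i']$ for some $i\le j\le i'$. A set $\Gamma\subseteq[1..n]$ *misses* a nonempty substring $y$ of $S$ if no position of $\Gamma$ captures $y$. It is a *$k$-attractor* if it misses no substring of length at most $k$.

The *$k$-truncated suffix tree* $ST^k(S)$ is the compact trie of the substrings of $S$ of length at most $k$. We identify each node with the string it spells. The nodes are:

- the empty string, which is the root;
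- the substrings of length $k$;
- the shorter substrings that are suffixes of $S$ or occur followed by two different letters.

Suffixes count as nodes because, as in [2, Figure 1], the tree is built with a terminator that is then erased. One edge $e$ leaves a node $x$ for each letter $a$ such that $xa$ is a substring of length at most $k$. For this edge we write $s(e)=xa$.

For a tree $\mathcal T$, we write $\mathcal E(\mathcal T)$ for its edges and $\mathcal L(\mathcal T)$ for its leaves of maximum string depth. Set collections are indexed families, so equal sets with different indices are counted separately.

### 1.2 Overview of the contributions

The following is the main theorem of [2], with the meaning of "reduces" written out.

**Theorem 2.** *Let $S'=\#^{k-1}S\#^{k-1}$, where $\#\notin\Sigma$. The $k$-attractor problem on $S$ reduces in polynomial time to a set-cover instance with universe $\mathcal U=\mathcal E(ST^k(S))$ and one set $s_w$ for each $w\in\mathcal L(ST^{2k-1}(S'))$.*

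*More precisely, there is a map $j\mapsto w_j$ from $[1..n]$ onto $\mathcal L(ST^{2k-1}(S'))$ such that, for every $\Gamma\subseteq[1..n]$,*

$$\Gamma\text{ is a $k$-attractor}\iff\bigcup_{j\in\Gamma}s_{w_j}=\mathcal U .$$

*In particular, $S$ has a $k$-attractor of size at most $t$ if and only if $\mathcal U$ can be covered by at most $t$ of the sets.*

The original proof is already elementary, but it passes through four definitions and four lemmas before assembling the reduction. The table shows what happens to each lemma.

| Lemma in [2, Section 2] | In this paper |
|---|---|
| Attractors are suffix tree markings, since every occurrence of $s(e)$ extends along the edge $e$ | Replaced by inspecting one letter after one occurrence |
| Equivalence classes of positions are counted by leaves | Not needed: the sets are indexed by the leaves |
| A minimal attractor meets each class at most once | Not needed: $\Gamma$ is arbitrary |
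| Equivalent positions can be exchanged | Not needed: they have the same set by definition |

Substituting the lemma of [4] or [6] into the original proof would shorten only the first row. It would also require a translation to the truncated suffix tree, and would still rely on classes of substrings that have the same occurrences.

The set-cover instance, including the padding and the use of contexts, is due to [2]. Our contribution is the proof. Its ingredients have precedents. Studying shortest missing words is standard in the theory of minimal forbidden words [7]. Faro, Marino, and Pavone [8] use a related choice of shortest representatives for the attractor constraints of Thue–Morse words. The observation that a mismatch reveals a suffix tree node is used in [5] to analyse a pattern matching algorithm.

## 2 A direct reduction to set-cover

**Definition 3** (Windows and their sets). The *window* of $j\in[1..n]$ is the string $w_j=S'[j..j+2k-2]$, that is, $S[j]$ with $k-1$ letters of padded context on each side. For a window $w$, let

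$$s_w=\{e\in\mathcal U:\ \text{some occurrence of } s(e)\text{ in }w\text{ contains the middle position of }w\}.$$

**Proof of Theorem 2.** Since $|S'|=n+2k-2$, the windows are exactly the substrings of $S'$ of length $2k-1$. These are the elements of $\mathcal L(ST^{2k-1}(S'))$.

An occurrence of $s(e)$ in $S$ through position $j$ lies inside the window of $j$, because $|s(e)|\le k$. An occurrence of $s(e)$ in that window lies inside $S$, because $s(e)$ contains no $\#$. Hence

$$e\in s_{w_j}\iff j\text{ captures }s(e).\tag{1}$$

**Correctness.** Suppose that $\Gamma$ is not a $k$-attractor. Let $xa$, with $a\in\Sigma$, be a shortest substring missed by $\Gamma$, so $|xa|\le k$. If $x$ is empty, it is the root. Otherwise, some occurrence of $x$ contains a position of $\Gamma$. This occurrence is not followed by $a$, since $xa$ is missed. So it ends $S$ or is followed by another letter, and again $x$ is a node. Therefore $xa=s(e)$ for some $e\in\mathcal U$, and by (1) no set $s_{w_j}$ with $j\in\Gamma$ contains $e$.

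**Completeness.** A $k$-attractor misses no string $s(e)$, so by (1) its sets cover $\mathcal U$.

Thus a $k$-attractor of size $t$ gives a cover by at most $t$ sets. Conversely, a cover by $t$ sets gives a $k$-attractor of size $t$, by taking any one position for each chosen window. The instance and both conversions can be computed in polynomial time by direct comparison of substrings. ∎

**Example 4.** Let $S=\mathtt{ababab}$ and $k=2$. The tree has three edges, which we name by their strings $s(e)$: $\mathtt a$, $\mathtt b$, and $\mathtt{ba}$. There are four sets.

| Window $w$ | Positions | $s_w$ |
|---|---|---|
| `#ab` | 1 | $\{\mathtt a\}$ |
| `aba` | 2, 4 | $\{\mathtt b,\mathtt{ba}\}$ |
| `bab` | 3, 5 | $\{\mathtt a,\mathtt{ba}\}$ |
| `ab#` | 6 | $\{\mathtt b\}$ |

The first two sets cover $\mathcal U$, so $\{1,2\}$ is a $2$-attractor. For $\Gamma=\{1,6\}$, the shortest missed substring is $\mathtt{ba}$. Its prefix $\mathtt b$ is captured at the end of $S$, so $\mathtt b$ is a node and $\mathtt{ba}$ is an uncovered edge. This also shows why suffixes must count as nodes, both here and in [2].

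### 2.1 Recovering the earlier results

By (1), $s_{w_j}$ is the set of edges *marked* by $j$ in the terminology of [2]. Our instance is therefore the same as theirs, and every algorithm that runs on it is unaffected. Only the first $k-1$ and last $k-1$ positions have a $\#$ in their window, so there are at most $\min\{n,\ |\Sigma|^{2k-1}+2k-2\}$ sets.

The proof also gives the refinement of Bannai et al. [4], for every $k$. Call a nonempty substring *minimal* if each of its nonempty proper substrings has more occurrences in $S$ than it does.

**Corollary 5.** *The reduction of Theorem 2 remains valid when $\mathcal U$ and the sets $s_w$ are restricted to the edges $e$ for which $s(e)$ is minimal.*

**Proof.** A cover remains a cover after the restriction. For the converse, the uncovered edge found above has $s(e)=y$, where $y$ is a shortest substring missed by $\Gamma$. It suffices to show that $y$ is minimal.

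Write $y=uzv$, with $z$ nonempty and shorter than $y$. Each occurrence of $y$ contains an occurrence of $z$ at offset $|u|$. These occurrences of $z$ are distinct, and none of them meets $\Gamma$. Since $z$ is not missed, it has at least one further occurrence. ∎
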